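# Elliptic diffusions as Brownian motions with darning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darning transforms a symmetric Markov process by shorting prescribed compact sets, called holes, into points. We ask which processes arise in this way from Brownian motion, and show that all uniformly elliptic symmetric diffusions do. Every divergence form diffusion on $\mathbb R^n$ with bounded measurable, uniformly elliptic coefficients is exactly Brownian motion on the flat cylinder $\mathbb R^n\times\mathbb T$ with the leaves of a foliation by circles shorted. If the coefficients are continuous and $n\ge2$, it suffices to short pairs of points in $\mathbb R^n$. A uniformly elliptic symmetric diffusion on a compact $n$-manifold is a time change of a reflecting Brownian motion with darning in $[0,1]^d$ if and only if $d\ge n$. The main tool is a one-sided approximation theorem for measurable conductivities, which lets convex integration proceed without continuity of the data.

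## 1 Introduction

Darning goes back to Itô's construction of Markov processes from their excursions around a point [It]. In [FT, CF] that point is obtained by collapsing a compact subset of the state space. Chen and Peng [CP] constructed the darning of an arbitrary symmetric Markov process by restricting its Dirichlet form to the functions that are constant on each of finitely many holes. They approximated it by adding fast jumps inside the holes. They also treated an example with a continuum of holes: shorting the horizontal circles of a cylinder produces the pole in the Brownian motion with varying dimension of [CL]. Related constructions are the image structures of [BH], the pinched processes of [ES] and the effective dynamics of [LL].

In these works the holes are given and the process is to be found. This paper concerns the inverse problem: *which processes are Brownian motions with darning?* Shorting offers no coefficient to adjust, so one might expect a small class. We show that it contains all uniformly elliptic symmetric diffusions.

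Let $A$ be a bounded, measurable, uniformly elliptic field of symmetric matrices on $\mathbb R^n$. Denote by $X^A$ the diffusion associated with the Dirichlet form
$$
\mathcal E^A(f,f)=\frac12\int_{\mathbb R^n}\nabla f\cdot A\nabla f\,dx,\qquad f\in W^{1,2}(\mathbb R^n),
$$
on $L^2(\mathbb R^n;dx)$, and put $\mathbb T=\mathbb R/\mathbb Z$. In Theorem 3.2 and Corollary 3.3 we construct a constant $c>0$ and a continuous map $\pi:\mathbb R^n\times\mathbb T\to\mathbb R^n$, whose fibers are circles, such that
$$
\int (f\circ\pi)^2=c\int f^2,\qquad \int|\nabla(f\circ\pi)|^2=c\int\nabla f\cdot A\nabla f \tag{1.1}
$$
for every $f\in W^{1,2}(\mathbb R^n)$. Thus bending the circles of a cylinder before shorting them yields every $X^A$, with no limit and no time change.

We next determine how small the holes and the dimension can be. For continuous $A$ and $n\ge2$, Theorem 4.2 obtains $X^A$ from Brownian motion in $\mathbb R^n$ by shorting the pairs $\{z,\iota(z)\}$, where $\iota$ is a measure-preserving bi-Lipschitz involution. Theorem 5.1 treats measurable coefficients on an arbitrary compact connected $n$-manifold. Up to a time change, such a diffusion is a darning of reflecting Brownian motion in $[0,1]^d$ precisely when $d\ge n$. Finally, Theorem 6.1 shows that the fast-jump scheme of [CP], applied to standard Brownian motion, approximates every $X^A$.

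The closest earlier universality result known to us is due to Camar-Eddine and Seppecher [CS]. They proved that in dimension three every Dirichlet form vanishing on constants is a Mosco limit of isotropic diffusion forms. Their class of limits is larger than the class considered here, but their conductivities vary and their representation is asymptotic. Here the form is the fixed Dirichlet integral and (1.1) is an identity. For conditions under which isometric lattice maps between Sobolev spaces are rigid, see [BN]. Averages of transformed Laplacians, as in Lemma 4.1, occur as dynamic Laplacians in [Fr].

Identity (1.1) is a counterpart of Nash's embedding theorem [Na], with an energy pushed forward instead of a metric pulled back. We borrow from [Na, Gr] the idea of adding rank-one terms by rapid oscillation. That method needs continuity of the data, and Nash's theorem is false for measurable metrics (see Example 7.2, and compare [Stu]). An oscillation adds conductivity on a whole open set, while a measurable $A$ may leave no room for it on a dense subset. Section 2 resolves this by deforming the oscillation so that almost none of its energy falls on a prescribed small set.

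We do not classify all darnings of Brownian motion; degenerate and fractal diffusions are not treated. The holes are not explicit, so Theorem 6.1 is not an efficient algorithm.

For Dirichlet forms we refer to [CF, FOT]. We write $|G|$ for Lebesgue measure and $|S|$ for the operator norm, and $(a\otimes b)x=(b\cdot x)a$. Symmetric matrices are ordered as quadratic forms.

## 2 Approximation of measurable conductivities from below

For an orientation-preserving bi-Lipschitz homeomorphism $\psi$ of $\mathbb R^n$ and a symmetric matrix field $S$, define
$$
\psi^*S=\det D\psi\,(D\psi)^{-1}(S\circ\psi)(D\psi)^{-T}.
$$
Then $(\chi\circ\psi)^*S=\psi^*(\chi^*S)$ and
$$
\int\nabla(f\circ\psi^{-1})\cdot S\,\nabla(f\circ\psi^{-1})=\int\nabla f\cdot(\psi^*S)\nabla f. \tag{2.1}
$$
If $\psi$ is $L$-bi-Lipschitz, then $|\psi^*S|\le L^{n+2}\|S\|_\infty$.

Our first lemma dualizes the weak $(1,1)$ inequality in the manner of Davie and Øksendal [DO]; see also [DR]. Closely related divergence estimates appear in [DM] and [Q, Section 4]. We claim no novelty for it, but include a proof.

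**Lemma 2.1.** *There is $C_0=C_0(n)$ with the following property. For every bounded measurable $G\subset\mathbb R^n$ there are an open set $\Omega$ and a Lipschitz vector field $v$ vanishing off $\Omega$ such that $\Omega$ lies within distance $C_0|G|^{1/n}$ of $G$, and*
$$
|\Omega|\le C_0|G|,\qquad |v|\le C_0|G|^{1/n},\qquad |Dv|\le C_0,\qquad \operatorname{div}v\ge1\ \text{ a.e. on }G.
$$

**Proof:** Constants $c$ in this proof depend only on $n$. We first claim that for each $\kappa\in(0,1)$ there are $\theta\in(0,1)$ and $C<\infty$ such that, whenever $H\subset\mathbb T^n$ has $|H|\le\theta$, the set
$$
\mathcal K=\{w\in W^{1,\infty}(\mathbb T^n;\mathbb R^n):\ |w|\le\kappa,\ |Dw|\le C\}
$$
contains a field with $\operatorname{div}w=1$ a.e. on $H$.

The set $\{\operatorname{div}w|_H:w\in\mathcal K\}$ is convex and symmetric, and it is closed in $L^2(H)$ by the Arzelà–Ascoli theorem. Suppose it does not contain $1$. Then some $f\in L^2(\mathbb T^n)$ vanishing off $H$ satisfies $\int f=1$ and $|\int f\operatorname{div}w|\le1$ for all $w\in\mathcal K$. The Hahn–Banach and Riesz theorems give a vector measure $\nu$ and a matrix measure $\tau$, of total variation at most $1/\kappa$ and $c/C$ respectively, with
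$$
\int f\operatorname{div}w=\int w\cdot d\nu+\int Dw:d\tau,\qquad w\in C^1(\mathbb T^n;\mathbb R^n).
$$
Let the subscript $s$ denote mollification. Testing with $w=\nabla\Delta^{-1}(\phi-\int\phi)$ for smooth $\phi$ gives
$$
f_s=h_s+g_s,\qquad h_s=1-\Delta^{-1}\operatorname{div}\nu_s,\qquad g_s=\sum_{i,j}\Delta^{-1}\partial_i\partial_j\tau^{ij}_s .
$$
The kernel of $\nabla\Delta^{-1}$ is $O(|x|^{1-n})$, so $\|h_s\|_{1+1/n}\le c/\kappa$. Since $\int h_s=1$, Hölder's inequality yields
$$
|\{h_s>1/2\}|\ge(\kappa/2c)^{n+1}=:3\theta .
$$
The weak $(1,1)$ inequality for second order Riesz transforms gives $|\{|g_s|>1/4\}|\le c/C$, which is at most $\theta$ for large $C$. Also $\limsup_{s\to0}|\{|f_s|>1/4\}|\le|H|\le\theta$. Hence $3\theta\le2\theta$, a contradiction. This proves the claim.

Put $\theta'=\theta(12\sqrt n)^{-n}$, and let $\Omega$ be the union of all open axis-parallel cubes $P$ with $|G\cap P|>\theta'|P|$. It contains almost all of $G$, has measure at most $c|G|/\theta'$, and lies within distance $c(|G|/\theta')^{1/n}$ of $G$.

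Take Whitney cubes $Q_j$ of $\Omega$, with sides $\ell_j$, and the associated partition of unity $\chi_j$ [St, Chapter VI]. The functions $\chi_j$ are supported in the cubes $Q_j^*=\frac98Q_j\subset\Omega$, which have bounded overlap, and $|\nabla\chi_j|\le c/\ell_j$. The open cube concentric with $Q_j$ of side $12\sqrt n\,\ell_j$ meets $\Omega^c$, so $|G\cap Q_j^*|\le\theta|Q_j^*|$. By scaling, the claim provides fields $w_j$ on $Q_j^*$ with
$$
|w_j|\le2\kappa\ell_j,\qquad |Dw_j|\le C,\qquad \operatorname{div}w_j=1\ \text{ a.e. on }G\cap Q_j^*.
$$
Fix $\kappa=\kappa(n)$ so that $\sum_j|\nabla\chi_j||w_j|\le1/2$, and set $v=2\sum_j\chi_jw_j$. Then $\operatorname{div}v\ge1$ a.e. on $G$, $|Dv|\le2C+1$ in $\Omega$, and $|v|\le c\operatorname{dist}(\cdot,\Omega^c)\le c|\Omega|^{1/n}$. In particular $v$ is Lipschitz on $\mathbb R^n$. □

The deformations we build from $v$ change volume. We group them so that these changes cancel.

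**Definition 2.2.** Let $V\subset\mathbb R^n$ be open. An *$(N,L,\theta)$-family in $V$* consists of $L$-bi-Lipschitz homeomorphisms $\psi_t^\alpha$ of $\mathbb R^n$, $1\le\alpha\le N$, $0\le t\le1$, equal to the identity outside a common compact subset of $V$, such that for all $s,t$,
$$
\psi^\alpha_0=\mathrm{id},\qquad |\psi_t^\alpha-\psi_s^\alpha|\le\theta|t-s|,\qquad \sum_{\alpha=1}^N\det D\psi^\alpha_t=N\ \text{ a.e.} \tag{2.2}
$$
Its *end map* is $\psi_1^1$.

**Lemma 2.3.** *For each $\varepsilon>0$ there are $N$ and $L$, depending only on $n$ and $\varepsilon$, with the following property. For every unit vector $e$ and bounded measurable $G$ there are an $(N,L,L|G|^{1/n})$-family in $\mathbb R^n$ and an open set $\Omega$ such that:*

(i) *$|\Omega|\le L|G|$, $\Omega$ lies within distance $L|G|^{1/n}$ of $G$, and all maps of the family equal the identity off $\Omega$;*

(ii) *the end map $\varphi$ satisfies $|\varphi^*(e\otimes e)|\le\varepsilon$ a.e. on $G$.*

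**Proof:** We may take $e=(1,0,\dots,0)$. For $\varepsilon=1$ the identity will do. It suffices to pass from $\varepsilon$ to $(1-\eta/4)\varepsilon$ for some $\eta=\eta(n)\in(0,1)$.

Let $\psi^\alpha_t,\varphi,\Omega,N,L$ be given for $\varepsilon$. Put $\Lambda=\operatorname{diag}(1,\tau,\dots,\tau)$, where $\tau=\tau(n,L)\in(0,1)$ is chosen below. Let $v,\Omega'$ be given by Lemma 2.1 for the set $\Lambda^{-1}\varphi(G)$. For each of the $2^n$ matrices $J=\operatorname{diag}(\pm1,\dots,\pm1)$, define
$$
\chi^J_t(z)=z+t\eta\,\Lambda Jv(\Lambda^{-1}z).
$$
These are bi-Lipschitz homeomorphisms if $\eta C_0\le1/2$. A determinant is linear in each row, so
$$
\sum_J\det(I+t\eta JDv)=2^n .
$$
Hence the $2^nN$ maps $\chi_t^J\circ\psi_t^\alpha$ form a family of the required kind and satisfy (i) with the set $\Omega\cup\Lambda\Omega'$. The new constant depends only on $n,L,\tau$.

As the new end map take $\chi\circ\varphi$, where $\chi=\chi_1^J$ with $J=\operatorname{diag}(1,-1,\dots,-1)$. For a.e. $x\in G$ put
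$$
F=D\varphi(x),\qquad H=I+\eta JDv(\Lambda^{-1}\varphi(x)),\qquad H^{-1}e=p_1e+p',\quad p'\perp e.
$$
Then $p_1=1-\eta\,\partial_1v_1+O(\eta^2)$ and $\det H=1+\eta(2\partial_1v_1-\operatorname{div}v)+O(\eta^2)$. So for small $\eta=\eta(n)$,
$$
p_1^2\det H=1-\eta\operatorname{div}v+O(\eta^2)\le1-\eta/2,\qquad p_1\ge\tfrac12,\qquad |p'|\le1 .
$$
We have $(D\chi)^{-1}e=p_1e+\tau p'$ at $\varphi(x)$, as well as $|F^{-1}p'|\le L$ and $|F^{-1}e|\ge1/L$. Therefore
$$
|(\chi\circ\varphi)^*(e\otimes e)|=\det H\det F\,|F^{-1}(p_1e+\tau p')|^2\le(1-\eta/2)(1+2\tau L^2)^2\,\varepsilon .
$$
Choose $\tau$ so that the right side is at most $(1-\eta/4)\varepsilon$. □

We say that a symmetric matrix field $T$ *$\varepsilon$-fills* $B$ if
$$
T\le B+\varepsilon I\ \text{ a.e.},\qquad T\ge B-\varepsilon I\ \text{ outside a set of measure at most }\varepsilon .
$$
Note that the upper bound allows no exceptional set of positive measure.

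**Proposition 2.4.** *For $b\ge1$ and $\varepsilon>0$ there are $p,N,L$, depending only on $n,b,\varepsilon$, with the following property. Let $V$ be bounded and open, let $\theta>0$, and let $B$ be measurable with $0\le B\le bI$ and $B=0$ a.e. off $V$. Then for $1\le l\le p$ there are unit vectors $e_l$, functions $\beta_l\in C_c^\infty(V)$ with $\beta_l^2\le b$, and $(N,L,\theta)$-families in $V$ with end maps $\varphi_l$, such that*
$$
\sum_{l=1}^p\varphi_l^*(\beta_l^2\,e_l\otimes e_l)\quad\varepsilon\text{-fills }B. \tag{2.3}
$$

**Proof:** Diagonalize the members of a finite $\varepsilon/2$-net in $\{0\le S\le bI\}$. This places $B$ uniformly within $\varepsilon/2$ of a sum of $q=q(n,b,\varepsilon)$ fields $a\,e\otimes e$, where $e$ is a constant unit vector and $0\le a\le b1_V$. It suffices to $(\varepsilon/2q)$-fill each of them. So we may assume $B=a\,e\otimes e$.

Take $N,L$ from Lemma 2.3 for $\varepsilon/3b$, and choose $p$ with $bL^{n+2}/p\le\varepsilon/3$. Choose a compact $K\subset V$ with $|V\setminus K|\le\varepsilon/2$, and a compact neighborhood $K'\subset V$ of $K$. Mollifying $(a1_K)^{1/2}$ gives a smooth $\beta$ supported in $K'$, with $\beta^2\le b$, for which
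$$
G_1=\{|\beta^2-a1_K|>\varepsilon/3\}\subset K'
$$
has measure as small as we wish.

For $l=1,\dots,p$, apply Lemma 2.3 to $G_l$, obtaining a family with end map $\varphi_l$ and a set $\Omega_l$, and put $G_{l+1}=G_l\cup\Omega_l$. Then $|G_l|\le(1+L)^{l-1}|G_1|$. If $|G_1|$ is small enough, all these families are $(N,L,\theta)$-families in $V$, and $|G_{p+1}|\le\varepsilon/2$.

Put $e_l=e$, $\beta_l=\beta/\sqrt p$ and $T_l=\varphi_l^*(\beta_l^2e\otimes e)$. Almost everywhere,
$$
T_l=\frac{\beta^2}{p}\,e\otimes e\ \text{ off }G_{l+1},\qquad |T_l|\le\frac{\varepsilon}{3p}\ \text{ on }G_l,\qquad |T_l|\le\frac\varepsilon3\ \text{ on }G_{l+1}\setminus G_l .
$$
At a given point the third case occurs for at most one $l$. The first case occurs only off $G_1$, where $\beta^2\le a+\varepsilon/3$. Thus $\sum_lT_l\le B+\varepsilon I$ a.e. Outside $G_{p+1}\cup(V\setminus K)$ we have $|\sum_lT_l-B|\le\varepsilon/3$ a.e. □

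One-sided approximations can be summed to an identity.

**Lemma 2.5.** *Let $U\subset\mathbb R^n$ be open, and let $R\ge\delta I$ be a measurable symmetric matrix field on $U$, with $\delta>0$. Suppose a procedure can be applied repeatedly and, given $\varepsilon>0$ and a bounded measurable $B\ge0$ vanishing off a bounded open subset of $U$, supplies a field that $\varepsilon$-fills $B$. Then suitable successive applications supply fields $T_0,T_1,\dots$ with $\sum_kT_k=R$ a.e. on $U$.*

**Proof:** Put $R_0=R$, $\delta_k=2^{-k}\delta$ and $V_k=U\cap\{|x|<k+1\}$. Suppose $R_k\ge\delta_kI$ a.e. on $U$. Choose $V_k'\subset V_k$ on which $R_k$ is bounded, with $|V_k\setminus V_k'|\le\delta_k$. Let $T_k$ be supplied so as to $\delta_{k+1}$-fill $(R_k-\delta_kI)1_{V_k'}$, and put $R_{k+1}=R_k-T_k$.

Then $R_{k+1}\ge\delta_{k+1}I$ a.e. on $U$. Moreover $R_{k+1}\le2\delta_kI$ on $V_k$ outside a set of measure at most $2\delta_k$. By the Borel–Cantelli lemma, $R_k\to0$ a.e. □

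## 3 Brownian motion with darning on a cylinder

Let $Z$ be a symmetric Hunt process with regular Dirichlet form $(\mathcal E,\mathcal F)$ on $L^2(E;m)$. Let $\pi$ be a continuous proper map of $E$ onto a locally compact separable metric space $E^*$. Put
$$
\mu=m\circ\pi^{-1},\qquad \mathcal C=\{f\in C_c(E^*):f\circ\pi\in\mathcal F\},\qquad \mathcal E^*(f,f)=\mathcal E(f\circ\pi,f\circ\pi).
$$
The form $(\mathcal E^*,\mathcal C)$ is Markovian. It is closable on $L^2(E^*;\mu)$ because $f\mapsto f\circ\pi$ is an isometry. If $\mathcal C$ is uniformly dense in $C_c(E^*)$, its closure $(\mathcal E^*,\mathcal F^*)$ is a regular Dirichlet form.

**Definition 3.1.** In that case, the Hunt process associated with $(\mathcal E^*,\mathcal F^*)$ on $L^2(E^*;\mu)$ is the *darning of $Z$ with holes* $\pi^{-1}(x)$, $x\in E^*$.

When only finitely many holes are not singletons, this is the sticky process with darning of [CP, Section 4]. Multiplying $\mathcal E^*$ and $\mu$ by the same constant does not change the process.

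The next theorem needs no upper bound on $A$.

**Theorem 3.2.** *Let $A\ge(1+\delta)I$ be a measurable symmetric matrix field on $\mathbb R^n$, where $\delta>0$, and let $r\in(0,1)$. There is a homeomorphism $\Psi(x,y)=(\psi_y(x),y)$ of $\mathbb R^n\times\mathbb T$, with each $\psi_y$ bi-Lipschitz and $|\psi_y-\mathrm{id}|\le r$, such that $\pi(z,y)=\psi_y^{-1}(z)$ has the following properties.*

(i) *$\pi$ maps Lebesgue measure to Lebesgue measure.*

(ii) *For $f\in L^2(\mathbb R^n)$, we have $f\circ\pi\in W^{1,2}(\mathbb R^n\times\mathbb T)$ if and only if $f\in W^{1,2}(\mathbb R^n)$ and $\int\nabla f\cdot A\nabla f<\infty$. In that case*
$$
\int_{\mathbb R^n\times\mathbb T}|\nabla(f\circ\pi)|^2=\int_{\mathbb R^n}\nabla f\cdot A\nabla f .
$$

**Proof:** A *loop of length $w$* is a collection $(\psi_y)_{0\le y\le w}$ of uniformly bi-Lipschitz homeomorphisms of $\mathbb R^n$, jointly Lipschitz in $(x,y)$, with $\psi_0=\psi_w=\mathrm{id}$. Write $\dot\psi_y=\partial_y\psi_y$. The function $u(z,y)=f(\psi_y^{-1}(z))$ satisfies $\partial_yu=-\dot\psi_y(x)\cdot\nabla_zu$ at $z=\psi_y(x)$. Hence, for $f\in W^{1,2}(\mathbb R^n)$,
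$$
\int_0^w\!\!\int|\nabla u|^2\,dz\,dy=\int\nabla f\cdot\Big(\int_0^w\sigma_y\,dy\Big)\nabla f\,dx, \tag{3.1}
$$
where
$$
\sigma_y=\det D\psi_y\,(D\psi_y)^{-1}(I+\dot\psi_y\otimes\dot\psi_y)(D\psi_y)^{-T}.
$$

Let $B$ and $\varepsilon$ be as in Lemma 2.5, and let $\eta>0$. We claim that there is a loop with $w\le\eta$ and $|\psi_y-\mathrm{id}|\le\eta$ such that
$$
\int_0^w\det D\psi_y\,dy=w\ \text{ a.e.},\qquad T:=\int_0^w\sigma_y\,dy-wI\ \ \varepsilon\text{-fills }B. \tag{3.2}
$$

Take $p,N,L$ from Proposition 2.4 for $\varepsilon/2$. Choose $h>0$ so that $w=3pNh$ satisfies $w\le\eta$ and $(2L^{n+2}+1)w\le\varepsilon/4$. Then apply the proposition with $\theta=\min(h,\eta/2)$.

For each of the $p$ families and each $\alpha$ in turn, do the following. Move at uniform speed along $\psi_t^\alpha$ from $t=0$ to $t=1$ in time $h$, rest at $\psi_1^\alpha$ for time $h$, and return in time $h$. This is a loop of length $w$. By (2.2) it satisfies the first part of (3.2). Also $|\dot\psi_y|\le1$, so $|\sigma_y|\le2L^{n+2}$.

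Now replace the rest at each end map $\varphi_l$ by $\zeta_y\circ\varphi_l$, $0\le y\le h$, where
$$
\zeta_y(z)=z+\sqrt{2/h}\;\frac{\sin\omega y}{\omega}\,\beta_l(z)\,e_l
$$
and $\omega h$ is a large multiple of $2\pi$. Since $\det D\zeta_y=1+\sqrt{2/h}\,\omega^{-1}\sin(\omega y)\,e_l\cdot\nabla\beta_l$, the integral of the Jacobian is unchanged. As $\omega\to\infty$ we have $D\zeta_y\to I$ uniformly, while
$$
\int_0^h\dot\zeta_y\otimes\dot\zeta_y\,dy=\beta_l^2\,e_l\otimes e_l .
$$
So the replacement adds $\varphi_l^*(\beta_l^2e_l\otimes e_l)+o(1)$ to $\int\sigma_y\,dy$, with $o(1)$ in $L^\infty$. For large $\omega$, the field $T$ is within $\varepsilon/2$ in $L^\infty$ of the sum in (2.3). This proves the claim.

Apply Lemma 2.5 with $R=A-I$, taking $\eta=2^{-k-3}r$ at step $k$. Place the $k$-th loop on a closed subinterval of $(2^{-k-2},2^{-k-1})$, and put $\psi_y=\mathrm{id}$ for all other $y\in\mathbb T$. The map $\Psi$ is bi-Lipschitz on $\mathbb R^n\times[s,1]$ for each $s>0$. Both $\psi_y$ and $\psi_y^{-1}$ tend uniformly to the identity as $y\to0$, so $\Psi$ is a homeomorphism. Almost everywhere,
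$$
\int_0^1\det D\psi_y\,dy=1,\qquad \int_0^1\sigma_y\,dy=I+\sum_kT_k=A. \tag{3.3}
$$
The first identity is (i).

Let $u=f\circ\pi$. If $u\in W^{1,2}$, then $f\in W^{1,2}$, because $u(\cdot,y)=f$ for $y\in(1/2,1)$. For any $f\in W^{1,2}(\mathbb R^n)$, (3.1), (3.3) and monotone convergence give
$$
\int_{\mathbb R^n\times(0,1)}|\nabla u|^2=\int\nabla f\cdot A\nabla f .
$$
If this is finite, then $y\mapsto u(\cdot,y)$ has an $L^2$-continuous version on $[0,1]$. That version equals $f$ near $1$ and on intervals accumulating at $0$. The traces at $0$ and $1$ therefore agree, and $u\in W^{1,2}(\mathbb R^n\times\mathbb T)$. □

**Corollary 3.3.** *For every bounded, measurable, uniformly elliptic $A$, the diffusion $X^A$ is a darning of Brownian motion on $\mathbb R^n\times\mathbb T$ whose holes are the leaves of a topological foliation by circles.*

**Proof:** Choose $s>0$ with $A_s(x):=s^2A(x/s)\ge2I$, and let $\pi_s$ be given by Theorem 3.2 for $A_s$. Then $\pi=\pi_s/s$ is proper, has fibers $\Psi(\{x\}\times\mathbb T)$, and satisfies (1.1) with $c=s^n$. By (ii), $\mathcal C=C_c(\mathbb R^n)\cap W^{1,2}(\mathbb R^n)$, which is a core for $\mathcal E^A$. □

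## 4 Darning by an involution

In this section $n\ge2$. For continuous coefficients the extra dimension is unnecessary. The proof uses the Baire category form of convex integration (cf. [KSS]) under a volume constraint (cf. [MS]). Identity (4.1) below is the reason two sheets suffice.

**Lemma 4.1.** *Let $V$ be an open cube, $S$ a constant positive definite matrix, and $A$ a continuous field with $A>S$ on $\overline V$. There are measure-preserving bi-Lipschitz homeomorphisms $\psi_1,\psi_2$ of $\mathbb R^n$, equal to the identity off $V$, such that*
$$
\psi_1^*S+\psi_2^*S=2A\quad\text{a.e. in }V .
$$
*Their bi-Lipschitz constants depend only on $n$, $\|A\|_\infty$ and $|S^{-1}|$.*

**Proof:** Write $\sigma_i=\psi_i^*S$ and $R=2A-\sigma_1-\sigma_2$. Call $(\psi_1,\psi_2)$ a *subsolution* if both maps are smooth measure-preserving diffeomorphisms, equal to the identity off a compact subset of $V$, and $R>0$ on $\overline V$. The pair of identity maps is one. Subsolutions are uniformly bi-Lipschitz, since $\sigma_i\le2A$ and $\det D\psi_i=1$.

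We claim that every subsolution is a uniform limit of subsolutions whose defects $\widetilde R$ satisfy
$$
\int_V\operatorname{tr}\widetilde R\le\Big(1-\frac1{8n}\Big)\int_V\operatorname{tr}R .
$$
Fix $x_0\in V$ and evaluate $\sigma_1,\sigma_2,R$ there. Let $2\rho$ be the largest eigenvalue of $R$, with unit eigenvector $e$. Choose a unit vector $\nu\in e^\perp$ minimizing $(\nu\cdot\sigma_1\nu)/(\nu\cdot\sigma_2\nu)$, and let $\lambda$ be the minimum. Then $(\sigma_1-\lambda\sigma_2)\nu=\gamma e$ for some $\gamma\in\mathbb R$. With $t_1=t$ and $t_2=-\lambda t$, it follows that
$$
\sum_{i=1}^2(I+t_i\,e\otimes\nu)\,\sigma_i\,(I+t_i\,\nu\otimes e)=\sigma_1+\sigma_2+q(t)\,e\otimes e, \tag{4.1}
$$
where $q(t)=2\gamma t+(\nu\cdot\sigma_1\nu+\lambda^2\nu\cdot\sigma_2\nu)t^2$. The equation $q=\rho$ has roots $t_-<0<t_+$, and $q\le\rho$ between them.

Let $P\subset V$ be a small ball centered at $x_0$. Take $\zeta\in C_c^\infty(P;[0,1])$ equal to $1$ outside a small fraction of $P$. Take a smooth periodic function $k$ with $t_-\le k''\le t_+$ and $k''\in\{t_-,t_+\}$ outside a small fraction of a period. Put
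$$
H(x)=\omega^{-2}\zeta(x)k(\omega\nu\cdot x),\qquad Y=(\nu\cdot\nabla H)e-(e\cdot\nabla H)\nu,\qquad t(x)=\zeta(x)k''(\omega\nu\cdot x).
$$
The field $Y$ is divergence free, and as $\omega\to\infty$,
$$
Y=O(\omega^{-1}),\qquad \nu\cdot Y=O(\omega^{-2}),\qquad DY=t(x)\,e\otimes\nu+O(\omega^{-1}).
$$
Along the flow $\chi_s$ of $Y$, the function $t$ therefore changes by $O(\omega^{-1})$ in bounded time. Since $(e\otimes\nu)^2=0$, we get $D\chi_s(x)=I+s\,t(x)\,e\otimes\nu+O(\omega^{-1})$.

Replace the subsolution by $(\psi_1\circ\chi_{-1},\psi_2\circ\chi_\lambda)$. By (4.1), the new defect on $P$ is $R(x_0)-q(t(x))e\otimes e$, up to an error that is uniformly small when $P$ is small and $\omega$ is then large. Now $R(x_0)-\rho\,e\otimes e>0$ and $\rho\ge\operatorname{tr}R(x_0)/2n$. So for every sufficiently small $P$ we obtain a subsolution with $\int_P\operatorname{tr}\widetilde R\le(1-\frac1{4n})\int_P\operatorname{tr}R$. By Vitali's theorem, finitely many disjoint balls of this kind carry half of $\int_V\operatorname{tr}R$. This proves the claim.

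Let $\mathcal X$ be the uniform closure of the set of subsolutions. It is a complete metric space of pairs of measure-preserving, uniformly bi-Lipschitz maps, and convergence in $\mathcal X$ implies uniform convergence of the inverses. For $\xi\in\mathbb R^n$ and continuous $g\ge0$, the functional
$$
\int_Vg\,\xi\cdot\sigma_i\xi=\int_V(g\circ\psi_i^{-1})\,|S^{1/2}\nabla(\xi\cdot\psi_i^{-1})|^2
$$
is lower semicontinuous on $\mathcal X$. Hence $\sigma_1+\sigma_2\le2A$ a.e. for every element of $\mathcal X$, and $\int_V\operatorname{tr}R$ is upper semicontinuous. By Baire's theorem the latter functional has a point of continuity. Iterating the claim shows that it takes arbitrarily small values near every point. It therefore vanishes at a point of continuity, and there $R=0$ a.e. □

**Theorem 4.2.** *Let $A$ be bounded, uniformly elliptic, and continuous on an open set of full measure. There is a measure-preserving bi-Lipschitz involution $\iota$ of $\mathbb R^n$ such that $X^A$ is a darning of Brownian motion in $\mathbb R^n$ with holes $\{z,\iota(z)\}$. The quotient map $\pi$ is Lipschitz, and $f\circ\pi\in W^{1,2}(\mathbb R^n)$ if and only if $f\in W^{1,2}(\mathbb R^n)$.*

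**Proof:** After scaling as in Corollary 3.3, assume $A\ge4I$. In the plane, send the eight consecutive vectors $(1,0),(1,1),(0,1),(-1,1),\dots$ to $(1,0),(0,1),(-1,0),(0,-1),\dots$, going around twice. Extend linearly on the sectors between them, and by the identity in the other $n-2$ coordinates.

The resulting map $W$ has fibers $\{z,Jz\}$, where $J=\operatorname{diag}(-1,-1,1,\dots,1)$. Over each of the four image wedges it has two linear pieces, $F$ and $FJ$, with $\det F=1$ and $S:=FF^T\le3I$.

Cover almost all of each open image wedge by disjoint open cubes on whose closures $A$ is continuous, and apply Lemma 4.1 in each cube. The constants are uniform, so we obtain measure-preserving bi-Lipschitz maps $\psi_1,\psi_2$ of $\mathbb R^n$ that fix the boundaries of the wedges. Put
$$
\pi=\psi_1^{-1}\circ W\ \text{ on }\{z_2\ge0\},\qquad \pi=\psi_2^{-1}\circ W\ \text{ on }\{z_2\le0\}.
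$$
Then $\pi=W\circ\Theta$, where $\Theta$ is, on each of the eight source wedges, the conjugate of $\psi_i^{-1}$ by the linear piece of $W$. This $\Theta$ is a measure-preserving bi-Lipschitz homeomorphism. The fibers of $\pi$ are the orbits of $\iota=\Theta^{-1}J\Theta$.

The map $\pi$ sends $dz$ to $2\,dx$, and (2.1) gives (1.1) with $c=2$. Finally, $W$ is locally bi-Lipschitz off a subspace of codimension two. Such a subspace is removable for $W^{1,2}$, which gives the assertion about domains. □

## 5 Diffusions on compact manifolds

Let $M$ be a compact connected smooth Riemannian $n$-manifold, possibly with boundary. Let $A$ be a bounded, measurable, uniformly elliptic field of symmetric endomorphisms of its tangent bundle. Let $X$ be the diffusion associated with
$$
\mathcal E^A(f,f)=\frac12\int_M\langle A\nabla f,\nabla f\rangle\,d\mathrm{vol},\qquad f\in W^{1,2}(M),
$$
on $L^2(M;\mathrm{vol})$. In this section $\mu$, $\mathcal C$ and $(\mathcal E^*,\mathcal F^*)$ refer to reflecting Brownian motion in $[0,1]^d$ and a continuous surjection $\pi:[0,1]^d\to M$.

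**Theorem 5.1.** *Up to a time change, $X$ is a darning of reflecting Brownian motion in $[0,1]^d$ if and only if $d\ge n$. More precisely:*

(i) *If $d\ge n$, there are $\pi$ and $c>0$ such that $\mu$ is equivalent to $\mathrm{vol}$, $\mathcal C=C(M)\cap W^{1,2}(M)$, and $\mathcal E^*=c\,\mathcal E^A$ on $\mathcal C$.*

(ii) *If $d<n$, there are no $\pi$ and $c>0$ for which $C^\infty(M)\subset\mathcal F^*$ and $\mathcal E^*=c\,\mathcal E^A$ on $C^\infty(M)$.*

In case (i) the darning is the time change of $X$ with Revuz measure $\mu/c$, because such a time change preserves the energy and its cores [FOT, Theorem 6.2.1].

**Proof:** (ii) Suppose such $\pi$ and $c$ exist, and embed $M$ smoothly in a Euclidean space. Then $\pi\in W^{1,2}$, so almost all of the cube is a countable union of sets on which $\pi$ is Lipschitz. Thus $\mu$ is carried by a set of Hausdorff dimension at most $d$, and $\mu\perp\mathrm{vol}$.

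Computing $2\mathcal E^*(f,fg)-\mathcal E^*(f^2,g)$ for smooth $f,g$ shows that $\pi$ maps $|\nabla(f\circ\pi)|^2dz$ to $c\langle A\nabla f,\nabla f\rangle\,d\mathrm{vol}$. This measure is absolutely continuous with respect to both $\mu$ and $\mathrm{vol}$, so it vanishes. That is impossible for nonconstant $f$.

(i) *Step 1: reduction to a cube.* By composing with a coordinate projection, we may take $d=n$. Put $Q=[0,1]^n$. Triangulate $M$ smoothly and choose a spanning tree of the dual graph. Glue copies of the $n$-simplices only along the facets belonging to this tree. The result is a piecewise linear ball, since each new simplex is attached along one facet.

We thus get a continuous surjection $\Phi:Q\to M$ that is a smooth embedding on each $n$-simplex of a triangulation of $Q$, and the images have disjoint interiors. A continuous function that is $W^{1,2}$ inside each simplex is globally $W^{1,2}$. So for $f\in C(M)$ we have $f\in W^{1,2}(M)$ if and only if $f\circ\Phi\in W^{1,2}(Q)$. Changing variables by $\Phi$ turns $A$ into a bounded, uniformly elliptic field on $Q$. It therefore suffices to prove (i) with $Q$ in place of $M$.

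*Step 2: $n\le2$.* For $n=1$, let $\pi$ be the inverse of $x\mapsto c^{-1}\int_0^xA^{-1}$, where $c=\int_0^1A^{-1}$.

For $n=2$, choose $c$ so that $\kappa:=\sqrt{\det(cA)}\ge2$, and define $t\ge1$ by $t+t^{-1}=\kappa$. The fields
$$
\sigma_\pm=\kappa^{-1}(cA)^{1/2}\operatorname{diag}(t^{\pm1},t^{\mp1})(cA)^{1/2}
$$
are bounded, have determinant one, and add up to $cA$. Fold $Q'=[-1,1]\times[0,1]$ onto $Q$ by $(x_1,x_2)\mapsto(|x_1|,x_2)$. Let $\sigma$ be $\sigma_+$ on one half of $Q'$ and the reflection of $\sigma_-$ on the other.

The measurable Riemann mapping theorem [AIM] and Carathéodory's theorem give a homeomorphism $h:Q\to Q'$, quasiconformal in the interior, with $\int_Q|\nabla(u\circ h)|^2=\int_{Q'}\nabla u\cdot\sigma\nabla u$. Both $h$ and $h^{-1}$ preserve null sets and the class $C\cap W^{1,2}$. Let $\pi$ be $h$ followed by the fold.

*Step 3: for $n\ge3$, a map with infinitely many sheets.* Choose disjoint closed cubes $P_0,\dots,P_{2^n}$ of side $1/8$ in the interior of $Q$. There is a piecewise linear map $\Gamma:Q\to Q$, nonsingular on every $n$-simplex of a triangulation, with the following properties. It is the identity on $\partial Q$. It maps $P_0$ homothetically onto $Q$. It maps $P_1,\dots,P_{2^n}$ homothetically onto the $2^n$ dyadic cubes of side $1/2$.

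To obtain $\Gamma$, triangulate $Q$ so that $\partial Q\cup\bigcup_iP_i$ is a subcomplex which meets each simplex in a single face or not at all. Send the remaining vertices to points of $Q$ in general position, and extend affinely. For a dyadic cube $D$, let $\Gamma_D:D\to D$ be the rescaled copy of $\Gamma$.

Start with the identity map, and call $Q$ the *branch cube* of generation $0$. In generation $k$ there is one branch cube, of side $8^{-k}$, for each dyadic cube $D$ of side $2^{-k}$, and it is mapped homothetically onto $D$. On it, compose the current map with $\Gamma_D$. This creates $2^n$ branch cubes of generation $k+1$. It also creates one *spare cube* of generation $k$, mapped onto $D$ by a homothety of ratio $8\cdot4^k$.

These maps converge uniformly, and the total volume of the branch cubes tends to zero. So almost all of $Q$ is divided into pieces on which the limit is affine and nonsingular.

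A piece with derivative $F$ contributes $\int\nabla f\cdot\sigma\nabla f$ to the Dirichlet integral of the pullback of $f$. Here $\sigma=FF^T/|\det F|$ on the image of the piece and $\sigma=0$ elsewhere; we call $\sigma$ its conductivity. The pieces completed in generation $k$ have total conductivity $O(4^{k(2-n)})$. Since $n\ge3$, the sum $\sigma_0$ of all conductivities is bounded. The spare cubes of generation $k$ together have conductivity $w_kI$, where $w_k=(8\cdot4^k)^{2-n}$. Choose $c$ with $cA-\sigma_0\ge I$.

*Step 4: adjusting the spare cubes.* Let $V_k$ be the union of the interiors of the dyadic cubes of side $2^{-k}$. Let $\Xi$ be a bi-Lipschitz homeomorphism equal to the identity off a compact subset of $V_k$. It preserves each of these cubes. Composing our map with $\Xi^{-1}$ on the spare cubes of generation $k$ preserves continuity. By (2.1), it changes the total conductivity by $w_k(\Xi^*I-I)$.

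Given $0\le B\le bI$ on $Q$ and $\varepsilon>0$, take $p,L$ from Proposition 2.4 for $\varepsilon/2$. Select $2p$ generations $k\ge1$ not used before, so large that each $w_k$ is below a number $w_*$ fixed below. Apply the proposition with $\theta=1$ and $V=V_k$ for the largest selected $k$.

Assign two selected generations to each $l$, one with phase $\phi=0$ and one with phase $\phi=\pi/2$. Choose a unit vector $\nu_l\perp e_l$. In a generation $k$ assigned to $l$, use $\Xi=\zeta\circ\varphi_l$, where
$$
\zeta(z)=z+w_k^{-1/2}\,\frac{\sin(\omega\nu_l\cdot z+\phi)}{\omega}\,\beta_l(z)\,e_l .
$$
For large $\omega$ this is a diffeomorphism, because it is increasing on each line parallel to $e_l$, with derivative close to $1$. As $\omega\to\infty$, uniformly in $z$,
$$
w_k\,\zeta^*I=\beta_l^2\cos^2(\omega\nu_l\cdot z+\phi)\,e_l\otimes e_l+O\big(w_k+\sqrt{bw_k}\big)+o(1).
$$
The two squared cosines add up to $1$. So the total change of conductivity differs from the sum in (2.3) by
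$$
O\big(pL^{n+2}(w_*+\sqrt{bw_*})\big)+o(1)
$$
in $L^\infty$, with an absolute implied constant. Fix $w_*=w_*(n,b,\varepsilon)$ small, and then take $\omega$ large. The change then $\varepsilon$-fills $B$.

Now apply Lemma 2.5 with $R=cA-\sigma_0$. Each generation is modified at most once, by at most $\sqrt n\,2^{-k}$. We obtain a continuous surjection $\pi:Q\to Q$ that is bi-Lipschitz on each piece. The conductivities of the pieces add up to $cA$ a.e.

*Step 5: identification of the form.* Let $\pi_k$ agree with $\pi$ off the branch cubes of generation $k$, and with the original homotheties on them. The maps $\pi_k$ are Lipschitz, converge uniformly to $\pi$, and have total conductivity at most $cA+I$. Hence $f\circ\pi\in W^{1,2}(Q)$ for $f\in C^1(Q)$, and summing over the pieces gives
$$
\int_Q|\nabla(f\circ\pi)|^2=c\int_Q\nabla f\cdot A\nabla f .
$$
By approximation this extends to all $f\in C(Q)\cap W^{1,2}(Q)$.

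The spare cube of generation $0$ was never modified, and it is mapped homothetically onto $Q$. So $f\circ\pi\in W^{1,2}$ implies $f\in W^{1,2}$, and $\mu$ dominates a multiple of Lebesgue measure. Finally, $\mu$ is absolutely continuous because $\pi$ is bi-Lipschitz on each piece. □

## 6 Approximation by Brownian motions with jumps

Let $\pi:E\to\mathbb R^n$ be the map of Corollary 3.3 or Theorem 4.2. Let $\Pi$ be the orthogonal projection of $L^2(E)$ onto the functions of $\pi$. In the two cases, respectively,
$$
\Pi u(\psi_y(x),y)=\int_{\mathbb T}u(\psi_s(x),s)\det D\psi_s(x)\,ds,\qquad \Pi u=\tfrac12(u+u\circ\iota).
$$
Let $Z^\lambda$ move as Brownian motion on $E$ and, at the times of an independent Poisson process of rate $\lambda$, jump within its current hole according to the kernel $\Pi$.

**Theorem 6.1.** *Let $h$ be a bounded probability density on $\mathbb R^n$, and let $Z^\lambda_0$ have density proportional to $h\circ\pi$. As $\lambda\to\infty$, the finite dimensional distributions of $\pi(Z^\lambda)$ converge to those of $X^A$ with initial density $h$.*

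**Proof:** We follow [CP, Section 4]. The Dirichlet form of $Z^\lambda$ is
$$
\mathcal E^\lambda(u,u)=\frac12\int_E|\nabla u|^2+\lambda\|u-\Pi u\|_2^2,\qquad u\in W^{1,2}(E).
$$
If $u_\lambda\to u$ weakly in $L^2$ with bounded energies, then $u=\Pi u\in W^{1,2}(E)$ and $\frac12\int|\nabla u|^2\le\liminf\mathcal E^\lambda(u_\lambda,u_\lambda)$. For $u=\Pi u$ the energy does not depend on $\lambda$. So the forms converge in the sense of Mosco to $\frac12\int|\nabla u|^2$ restricted to
$$
\{u\in W^{1,2}(E):u=\Pi u\}=\{f\circ\pi:f\in W^{1,2}(\mathbb R^n)\}.
$$
By [CP, Theorem 2.3(i)], Mosco convergence of densely defined closed forms implies strong convergence of their semigroups on the $L^2$-closure of the limiting domain. In view of (1.1), this says that $P^\lambda_t(f\circ\pi)\to(P^A_tf)\circ\pi$ in $L^2(E)$ for all $f\in L^2(\mathbb R^n)$. The semigroups are contractions, and multiplication by a bounded function of $\pi$ preserves the range of $\Pi$. The assertion follows by the Markov property and induction on the number of times. □

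## 7 Examples

The following examples show the limits of Theorem 4.2 among Lipschitz quotient maps. We use the standard fact that the form $\int\nabla f\cdot A\nabla f$ determines $A$ almost everywhere.

**Example 7.1.** (One point is not enough) Suppose a Lipschitz map $\pi:\mathbb R^n\to\mathbb R^n$ satisfies (1.1) and is injective on a set of full measure. The area formula gives $|\det D\pi|=1/c$ and $A\circ\pi=D\pi\,(D\pi)^T$ a.e. So $\det A$ must be constant.

**Example 7.2.** (A layered medium) Let $n\ge2$. Choose compact nowhere dense sets $C_j\subset\mathbb R$ of positive measure so that every interval contains one of them. Put
$$
a=2+\sum_{j\ge1}2^{-j}1_{C_j},\qquad A(x)=a(x_1)I .
$$
For each $k$ we have $a\le2+2^{-k}$ on a dense open set. Yet $a>2$ on a subset of positive measure of every interval. We claim that no Lipschitz map $\pi:\mathbb R^n\to\mathbb R^n$ satisfying (1.1) has as its fibers the orbits of a continuous measure-preserving involution $\iota$.

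By Example 7.1, $\iota\ne\mathrm{id}$, so some open ball $P$ is disjoint from $\iota(P)$. The map $\pi$ is injective on $P$ and on $\iota(P)$. By invariance of domain it maps both homeomorphically onto the same open set, and on each it sends $dz$ to $\frac c2\,dx$. The images of the coordinate vector fields on these two sets are therefore $2n$ bounded divergence-free fields $Y_i$ on $\pi(P)$, with $\sum_iY_i\otimes Y_i=2A$.

Let $Y\in\mathbb R^{2n}$ be the vector of their first components, so that $|Y|^2=2a(x_1)$. Take a box $(s_0,s_1)\times Q'\subset\pi(P)$ and $g\in C_c^\infty(Q')$. Since the $Y_i$ are bounded and divergence free, the function
$$
s\mapsto\int Y(s,x')g(x')\,dx'
$$
has a Lipschitz version. For every $k$, its norm is at most $(4+2^{1-k})^{1/2}\|g\|_1$ on a dense set, and hence everywhere. Thus $|Y|\le2$ a.e. in the box, which contradicts the choice of $a$.

Nash's problem has the same obstruction. If a Lipschitz map $u$ into a Euclidean space satisfied $|\partial_2u|^2=a(x_1)$ a.e., continuity in $x_1$ would force $|\partial_2u|^2\le2$ a.e. So the metric $a(x_1)I$ is not induced by any Lipschitz map into Euclidean space. Nevertheless, by Corollary 3.3, $X^A$ is a Brownian motion with darning.
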